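# Quantum Memory-Sample Tradeoffs for Learning Noisy and Sparse Parities

Claude

*Autonomous unpublished manuscript*

## Abstract

Raz showed a decade ago that learning an $n$-bit parity from a stream of random examples takes either $\Omega(n^2)$ bits of memory or exponentially many examples. Later classical bounds show that the memory must also grow with the noise in the labels, and that it remains superlinear for very sparse parities. Raz's theorem has just been extended to learners with quantum memory, but that extension captures neither phenomenon.

We show that both persist for quantum memory. The first concerns *learning parity with noise*, where each label is correct with probability $(1+\varepsilon)/2$. Storing the examples solves this problem with $O(n^2/\varepsilon^2)$ bits.

- We prove that a quantum learner needs either $\Omega\big(n^2/(\varepsilon^2\log(n/\varepsilon))\big)$ qubits or $2^{\Omega(n/\log(n/\varepsilon))}$ examples. The memory bound is optimal up to the logarithm. The previous bound was $\Omega(n^2)$ for every $\varepsilon$.
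- We prove that a learner with $(n/\varepsilon)^{2-\delta}$ qubits needs $2^{\Omega(\delta n)}$ examples, for every constant $\delta>0$.

The second concerns *sparse parities*, which depend on $w$ of the $n$ variables.

- We prove that a quantum learner needs either $\Omega(nw)$ qubits or $2^{\Omega(w)}$ examples, matching the classical bound of Garg, Raz, and Tal.
- We deduce that learning juntas, decision trees, or DNFs from polynomially many examples requires superlinear quantum memory.

All of these follow from one theorem about arbitrary distributions of the secret. Its proof involves selection, list decoding, and higher moments, which Beame, Kornerup, and Whitmeyer also used for direct products in quantum query complexity.

## 1 Introduction

Memory-sample tradeoffs describe how the number of examples needed for learning grows when the learner cannot keep what it has seen. The learner receives independent examples one at a time and may perform any computation on each. Only the amount of information carried from one example to the next is restricted. Lower bounds in this model are unconditional, and they give encryption schemes that are secure against any adversary with bounded storage.

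We study learners whose examples are classical and whose memory is quantum.

**Memory-sample tradeoffs for classical learners.** Steinhardt, Valiant, and Wager [SVW16] conjectured that learning a parity on $n$ bits needs $\Omega(n^2)$ bits of memory or $2^{\Omega(n)}$ samples. Raz [Raz16] proved this by simulating an arbitrary learner with one that stores linear equations. Kol, Raz, and Tal [KRT17] adapted the argument to sparse parities, which gave superlinear memory bounds for juntas, decision trees, and DNFs. General criteria were then found by Garg, Raz, and Tal [GRT18] and by Beame, Oveis Gharan, and Yang [BOY18]. In particular, [GRT18] shows that parities of weight $w\le n/2$ need $\Omega(nw)$ bits or $2^{\Omega(w)}$ samples.

Garg, Kothari, Liu, and Raz [GKLR21] considered labels that have only correlation $\varepsilon$ with the parity. They proved that $\Omega(n^2/\varepsilon)$ bits or $2^{\Omega(n)}$ samples are needed, and conjectured that the right memory bound is $\Omega(n^2/\varepsilon^2)$. That conjecture has very recently been proved for classical learners [Opt26]; see also [Noi26].

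**Memory-sample tradeoffs for quantum learners.** Classical bounds need not survive when the memory is quantum. For some tasks on classical streams, qubits save an exponential amount of space [GKKRW08, ZZN+26].

Liu, Raz, and Zhan [LRZ23] proved the first tradeoffs for these learning problems that allow quantum memory. Their theorem covers the problems of [GRT18], but the number of qubits it allows is only logarithmic in the sample bound. For parity this is a small constant times $n$, and they left the gap to $n^2$ open. Hamoudi, Magniez, Vidick, and Wu [HMVW26] have now closed that gap for uniformly random noiseless parities: a learner with $n^2/10$ qubits needs exponentially many samples.

Two questions remain. As far as we know, it was open whether $O(n^2)$ qubits suffice to learn noisy parities from $\mathrm{poly}(n/\varepsilon)$ samples, however small $\varepsilon$ is. It was also open whether $O(n)$ qubits suffice to learn parities of weight $\log n$ from polynomially many samples. We answer both questions negatively.

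**Noisy parities.** All of our problems have the following form. Logarithms are to base 2.

**Definition 1.1.** Let $\mu$ be a distribution on $\mathbb F_2^n$ and let $0<\varepsilon\le1$. In *$(\mu,\varepsilon)$-parity learning*, a secret $x$ is drawn from $\mu$. The learner then receives $T\geq 1$ independent samples $(a,b)$, where $a\in\mathbb F_2^n$ is uniform and $b=a\cdot x$ with probability $(1+\varepsilon)/2$.

The *success* of a learner that outputs a guess is the probability that the guess equals $x$. The *success* of a distinguisher is its advantage in telling the stream from one with uniformly random labels.

Our bounds hold for both notions of success.

**Theorem 1.2.** *Let $\mu$ be uniform on $\mathbb F_2^n$. Suppose that $\Delta=\log(n/\varepsilon)\le n/80$ and $2\le\gamma\le n/\varepsilon$. Every quantum algorithm for $(\mu,\varepsilon)$-parity learning with $T$ samples and at most*
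$$\frac{n^2}{1280\,\gamma\,\varepsilon^2\Delta}$$
*qubits has success at most $3T\gamma^{-n/(320\Delta)}$.*

**Corollary 1.3.** *Let $\mu$ be uniform and $0<\varepsilon\le 1$. Consider a quantum learner with constant success.*

*(a) It needs $\Omega\big(n^2/(\varepsilon^2\log(n/\varepsilon))\big)$ qubits or $2^{\Omega(n/\log(n/\varepsilon))}$ samples.*

*(b) For each constant $\delta\in(0,1)$ and all large $n$, it needs more than $(n/\varepsilon)^{2-\delta}$ qubits or $2^{\Omega(\delta n)}$ samples.*

*Remark 1.4.* With high probability $O(n/\varepsilon^2)$ samples determine $x$, so $O(n^2/\varepsilon^2)$ bits suffice. Hence the memory bound in (a) is optimal up to one logarithmic factor, and the exponent 2 in (b) is optimal. We do not prove the exact quantum analogue of the classical bound, which would be (a) with both logarithms removed.

**Sparse parities and general secrets.** For sparse parities without noise we lose no logarithm.

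**Theorem 1.5.** *Let $\mu$ be uniform on the vectors of weight $w\le n/2$.*

*(a) Suppose that $2\le\beta\le n/w$ and $w\log\beta\ge120$. For any $\varepsilon$, every learner with $T$ samples and at most $nw\log^2\beta/(640\beta)$ qubits has success at most $2T\beta^{-w/40}$.*

*(b) Suppose that $\Delta=\log(w/\varepsilon)\le w/80$ and $2\le\gamma\le w/\varepsilon$. Every learner with $T$ samples and at most $nw/(10240\,\gamma\varepsilon^2\Delta)$ qubits has success at most $3T\gamma^{-w/(320\Delta)}$.*

Taking $\beta=2$ gives $\Omega(nw)$ qubits or $2^{\Omega(w)}$ samples. For $w\le n^{0.9}$, taking $\beta=w^{0.01}$ gives $\Omega(nw^{0.99})$ qubits or $w^{\Omega(w)}$ samples. These are the two tradeoffs proved for classical memory in [GRT18].

Both theorems are cases of a bound that depends on a single moment of $\mu$. For an even integer $p\ge2$, call $\mu$ *$(p,h)$-flat* if independent $x_1,\dots,x_p\sim\mu$ satisfy
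$$\Pr[x_1+\dots+x_p=0]\le 2^{-ph}.$$

**Theorem 1.6.** *Let $\mu$ be $(p,h)$-flat with $h\ge60$. Consider an algorithm for $(\mu,\varepsilon)$-parity learning with $q$ qubits and $T$ samples.*

*(a) If $q\le ph^2/80$, then its success is at most $2T\cdot2^{-h/20}$.*

*(b) Let $\log(h/\varepsilon)\le\Delta\le h/40$ and $2\le\gamma\le2^{\Delta}$. If $q\le ph^2/(640\,\gamma\varepsilon^2\Delta)$, then its success is at most $3T\gamma^{-h/(160\Delta)}$.*

*Both bounds remain true if the algorithm outputs a list of at most $2^{h/20}$ guesses and succeeds when $x$ is in the list.*

For uniform $\mu$, part (a) is the result of [HMVW26] with a weaker constant. We claim no priority for that case or for its proof.

**Selection, lists, and higher moments.** Our proof has parallels with the work of Beame, Kornerup, and Whitmeyer [BKW26] on quantum direct products. They let an algorithm choose adaptively which $k$ instances to answer, and still bound its success exponentially in $k$. Such a bound survives the factor $2^q$ that is lost in discarding $q$ qubits of memory [Aar05, KSW07]. For algorithms that output lists, they isolate a low-degree part of the state and control it with a moment inequality in the style of Bonami [Bon70], where a union bound would be too costly.

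Our argument has a similar outline, although their theorems concern queries and are not used here. In our setting the selected objects are $r$ linearly independent sums of samples. A moment inequality shows that only a short list of $r$-tuples can matter to a given learner, and the memory contributes one factor of $2^q$ to the length of the list. Adaptive selection hits the list with probability about $2^{q-\Omega(rph)}$.

So a learner gains almost nothing from more than about $q/(ph)$ independent sums. With noise, we can keep only the low-degree part of the likelihood of those sums. This lets us take $r$ nearly as large as $h/\varepsilon^2$.

Two ideas are borrowed. Following a small space of stored equations comes from Raz's affine branching programs [Raz16], and the noiseless case of Lemma 3.4 is essentially his counting argument. The expansion of an eigenvector in Lemma 3.3 is modeled on the self-avoiding resolvent expansions used to study Anderson localization [And58].

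**Application to juntas, decision trees, and DNFs.** As observed in [KRT17], sparse parities belong to several standard concept classes. This gives the following consequence.

**Corollary 1.7.** *Suppose that a quantum algorithm with at most $n\log^{0.99}n$ qubits learns one of the following classes on $n$ variables, with expected accuracy at least $2/3$ under the uniform distribution: $(\log n)$-juntas, decision trees with $n$ leaves, or DNFs with $n$ terms. Then it uses $n^{\Omega(\log\log n)}$ samples.*

**Organization.** Section 2 defines the model and collects facts about codes and moments. Section 3 proves our main technical result, Theorem 3.1. Section 4 derives the results above, together with a bound for learning from low-degree equations. Section 5 discusses what remains open. Appendix A proves the matrix moment inequality.

## 2 Preliminaries

### 2.1 Counting words in linear codes

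A *code* is a linear subspace of $\mathbb F_2^T$, and its elements are *words*. We write $|c|$ for Hamming weight and $u_t$ for the $t$-th unit vector. The vector $c_{<t}$ is obtained from $c$ by zeroing coordinates $t,\dots,T$.

**Proposition 2.1.** *Let $C$ be a code of dimension at most $k$.*

*(a) At most $(k+1)^\omega$ words of $C$ lie within distance $\omega$ of any given vector.*

*(b) For $0<\xi\le1$, we have $\sum_{c\in C}\xi^{|c|}\le(1+\xi)^k$.*

*Proof.* There is a set of at most $k$ coordinates on which distinct words of $C$ have distinct restrictions. Restriction does not increase distances or weights. This gives (b), and it gives (a) because $\sum_{i\le\omega}\binom ki\le(k+1)^\omega$. ∎

### 2.2 Space-bounded quantum learning

Let $\mathsf S=\mathbb F_2^{n+1}$ be the set of samples. For $f=(a,b)\in\mathsf S$, define $\chi_f(x)=(-1)^{a\cdot x+b}$, so that $\chi_f\chi_{f'}=\chi_{f+f'}$. Given $x$, a sample has density $1+\varepsilon\chi_f(x)$ with respect to the uniform distribution on $\mathsf S$. Expectations over $f$ are uniform, and expectations over $x$ are with respect to $\mu$.

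We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten $p$-norm, and $\lambda_{\max}$ for the largest eigenvalue of a Hermitian matrix.

**Definition 2.2.** A learner with $q$ qubits and $T$ samples consists of an initial state on $\mathbb C^{2^q}$, a quantum channel $\Phi_{t,f}$ on that space for each $t\in[T]$ and $f\in\mathsf S$, and a final measurement. It applies $\Phi_{t,f}$ when the $t$-th sample is $f$. A *distinguisher* outputs one bit. An *$N$-list decoder* outputs a list of at most $N$ guesses.

The channels are arbitrary, so workspace used within a step is free. Classical memory counts toward $q$. A learner that outputs one guess is a 1-list decoder.

We analyze the learner backward from its last step. The adjoint $\Phi^*$ of a channel is positive and unital. Hence $\lambda_{\max}(\Phi^*(H))\le\lambda_{\max}(H)$ for Hermitian $H$.

**Proposition 2.3.** *For every distinguisher or $N$-list decoder, there are Hermitian $2^q\times2^q$ matrices $Z_x^t$ and $Y_{t,f}$, all of norm at most 1, with the following properties.*

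*(a) The success is at most $\lambda_{\max}(\mathbb E_xZ_x^0)$.*

*(b) For $t\in[T]$,*
$$Z_x^{t-1}=\mathbb E_f\Big[(1+\varepsilon\chi_f(x))\,\Phi_{t,f}^*(Z_x^t)+\chi_f(x)\,Y_{t,f}\Big].$$

*(c) $Z_x^T\succeq0$ and $\sum_xZ_x^T\preceq N\cdot I$.*

*Proof.* For a list decoder, let $A_x^T$ be the measurement operator for the event that the list contains $x$. For a distinguisher, let $A_x^T=A^T$ be the operator for acceptance. By exchanging its two outputs if necessary, we may assume that it accepts the real stream at least as often as the uniform one. In both cases define
$$A_x^{t-1}=\mathbb E_f\,(1+\varepsilon\chi_f(x))\,\Phi_{t,f}^*(A_x^t).$$
Then $0\preceq A_x^t\preceq I$. If $\rho$ is the initial state, the event has probability $\mathrm{Tr}[\rho A_x^0]$ when the secret is $x$.

For a list decoder, take $Z_x^t=A_x^t$ and $Y_{t,f}=0$.

For a distinguisher, the operators $A^{t-1}=\mathbb E_f\Phi_{t,f}^*(A^t)$ describe acceptance on the uniform stream and also lie between $0$ and $I$. Take $Z_x^t=A_x^t-A^t$ and $Y_{t,f}=\varepsilon\Phi_{t,f}^*(A^t)$. Subtracting the two recurrences gives (b), and (c) holds because $Z_x^T=0$. ∎

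### 2.3 Moment inequalities

Let $\hat\mu(a)=\mathbb E_x(-1)^{a\cdot x}$. Expanding the $p$-th power gives
$$\mathbb E_a\,\hat\mu(a)^p=\Pr[x_1+\dots+x_p=0].\tag{1}$$
If $\mu$ is $(p,h)$-flat, then $\sum_x\mu(x)^2=\mathbb E_a\hat\mu(a)^2\le2^{-2h}$ by monotonicity of norms. In particular, $\mu(x)\le2^{-h}$ for every $x$.

Flatness also controls matrix-valued functions, with no dependence on the dimension. The proof is in Appendix A.

**Lemma 2.4.** *If $\mu$ is $(p,h)$-flat, then every family of square matrices $F_x$ satisfies*
$$\mathbb E_f\big\|\mathbb E_x\,\chi_f(x)F_x\big\|_p^p\le2^{-ph}\max_x\|F_x\|_p^p.$$

For a scalar function $g$, this implies
$$\mathbb E_f\big|\mathbb E_x\,\chi_f(x)g(x)\big|\le2^{-h}\max_x|g(x)|.\tag{2}$$

We will verify flatness for sparse secrets using hypercontractivity.

**Proposition 2.5** ([Bon70]). *If $g:\mathbb F_2^n\to\mathbb R$ has Fourier degree at most $w$ and $p\ge2$, then under the uniform distribution*
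$$(\mathbb E|g|^p)^{1/p}\le(p-1)^{w/2}(\mathbb E g^2)^{1/2}.$$

## 3 A selective list-decoding bound for quantum learners

Throughout this section $\mu$ is $(p,h)$-flat with $h\ge60$. Put $K=2^{h/20}$, so that $K\ge8$ and $2^{-h}=K^{-20}$. Fix an integer $r\ge1$. We treat two regimes together.

- In the *noiseless regime*, $\varepsilon=1$, $m=\infty$, $W=2^r$, and $\eta=0$.
- In the *truncated regime*, $0<\varepsilon\le1$, $m$ is a positive integer, $W=(2rm)^m$, and $\eta=\varepsilon^m\sqrt M$. Here $M$ is the largest number of words of weight exactly $m$ in a code of dimension less than $r$.

Call a word *short* if its weight is at most $m$. In either regime, a code of dimension at most $r$ has at most $W$ short words. In the truncated regime this follows from Proposition 2.1(a).

**Theorem 3.1.** *Suppose that $W\le K$ and $q\le rph/2$. Every distinguisher or $K$-list decoder with $q$ qubits and $T$ samples has success at most $T(\eta+2/K)$.*

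The bound is trivial for $T>K$, so assume that $T\le K$. Fix a learner and the matrices given by Proposition 2.3.

We first define a progress measure. Let $s_1,\dots,s_T$ be independent and *uniform* in $\mathsf S$, and write $s(c)=\sum_tc_ts_t$. For a code $C$ supported on the first $t$ coordinates, define
$$L_C(x)=\sum_{c\in C\text{ short}}\varepsilon^{|c|}\chi_{s(c)}(x),\qquad H_t(C)=\mathbb E_x\,L_C(x)Z_x^t,\qquad\lambda_t(C)=\lambda_{\max}(H_t(C)).$$
If $\dim C\le r$, then $|L_C(x)|\le K$ and $|\lambda_t(C)|\le K$.

Without the restriction to short words, $L_C$ would be the likelihood of $x$ given the sums $s(c)$ for $c\in C$. One can therefore think of $\lambda_t(C)$ as the value of the best memory state that can be prepared from these sums. The truncated function $L_C$ may take negative values, and we never need it to be positive.

We select codes adaptively. Set $C_0=\{0\}$. At step $t$, let
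$$C_t^+=C_{t-1}+\{0,u_t\},$$
and let $C_t$ maximize $\lambda_t$ over the subcodes of $C_t^+$ of dimension less than $r$. Ties are broken by a fixed rule. We say that step $t$ *fails* if
$$\lambda_t(C_t^+)>\lambda_t(C_t)+1/K.$$

The code $C_t$ is determined by $s_1,\dots,s_t$. Also, removing coordinates one at a time from the end shows that
$$c\in C_t^+\ \text{ and }\ 1\le\tau\le t\quad\Longrightarrow\quad c_{<\tau}\in C_{\tau-1}.\tag{3}$$

The proof has three parts.

**(i)** Adding a sample to the code accounts for one step of the learner, up to a small error.

**(ii)** A step can fail only if $C_t^+$ contains an $r$-tuple from a short list that is fixed in advance.

**(iii)** Adaptive selection produces any particular $r$-tuple with probability exponentially small in $r$.

**Part (i): Accounting for one sample.**

**Lemma 3.2.** *For every $t\in[T]$,*
$$\mathbb E\,\lambda_{t-1}(C_{t-1})\le\mathbb E\,\lambda_t(C_t^+)+\eta+2K^{-8}.$$

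*Proof.* Condition on $s_1,\dots,s_{t-1}$ and write $L=L_{C_{t-1}}$. The words of $C_t^+$ are $c$ and $c+u_t$ for $c\in C_{t-1}$. Therefore
$$L\cdot(1+\varepsilon\chi_{s_t})=L_{C_t^+}+\varepsilon\chi_{s_t}G,\qquad\text{where}\quad G=\varepsilon^m\sum_{c\in C_{t-1},\ |c|=m}\chi_{s(c)}.$$
In the noiseless regime $G=0$.

Multiply the recurrence in Proposition 2.3(b) by $L(x)$ and average over $x$. This gives
$$H_{t-1}(C_{t-1})=\mathbb E_{s_t}\Big[\Phi_{t,s_t}^*\Big(H_t(C_t^+)+\varepsilon\,\mathbb E_x\chi_{s_t}(x)G(x)Z_x^t\Big)+\big(\mathbb E_x\chi_{s_t}(x)L(x)\big)Y_{t,s_t}\Big].$$
The function $\lambda_{\max}$ is convex, subadditive, and does not increase under $\Phi^*_{t,s_t}$. Bounding the last term by (2), we obtain
$$\lambda_{t-1}(C_{t-1})\le\mathbb E_{s_t}\lambda_t(C_t^+)+\mathbb E_x|G(x)|+K^{-19}.\tag{4}$$

It remains to bound $G$ in the truncated regime. When $G^2$ is expanded, the diagonal terms contribute at most $\eta^2$. Each nonzero word is the sum of at most $W$ ordered pairs of short words. Hence
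$$\mathbb E_xG(x)^2\le\eta^2+W\sum_{c\in C_{t-1},\ 0<|c|\le2m}\big|\mathbb E_x\chi_{s(c)}(x)\big|.$$

Now average over the earlier samples. By (3), a word in this sum whose last 1 is at position $\tau$ has the form $u_\tau+c'$, where $c'\in C_{\tau-1}$ and $|c'|\le2m$. There are at most $(r+1)^{2m}\le W^2$ such $c'$, and they are determined by $s_1,\dots,s_{\tau-1}$. For each of them, $s_\tau+s(c')$ is conditionally uniform. So (2) bounds its expected contribution by $K^{-20}$, and
$$\mathbb E\,\mathbb E_xG(x)^2\le\eta^2+TW^3K^{-20}\le\eta^2+K^{-16}.$$
By Cauchy–Schwarz, $\mathbb E\,\mathbb E_x|G(x)|\le\eta+K^{-8}$. Averaging (4) proves the lemma. ∎

**Part (ii): A short list covers all failures.**

A *frame* is an ordered tuple $(c_1,\dots,c_r)$ of linearly independent short words. In the truncated regime, its *pattern* is the matrix with rows $c_1,\dots,c_r$ after the zero columns are deleted. Each row of a pattern is a nonempty subset of $[rm]$ of size at most $m$. So there are at most $(rm)^{rm}\le K^r$ patterns. In the noiseless regime we give all frames the same trivial pattern.

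The *description* of a frame is $(\pi,f_1,\dots,f_r)$, where $\pi$ is its pattern and $f_j=s(c_j)$. A description does not record when the samples arrived.

**Lemma 3.3.** *For each $t$ there is a list $\mathcal L_t$ of descriptions, not depending on $s_1,\dots,s_T$, such that*
$$|\mathcal L_t|\le2^qK^{6r-17pr}\,|\mathsf S|^r.$$
*Whenever step $t$ fails, $C_t^+$ contains a frame whose description is in $\mathcal L_t$.*

*Proof.* Write $\hat Z(f)=\mathbb E_x\chi_f(x)Z_x^t$, so $\|\hat Z(f)\|\le1$. For a frame and $0\le i<r$, let $D_i$ be the span of $c_1,\dots,c_i$. Then
$$H_t(D_i)=\sum_{\alpha\in\mathbb F_2^i:\ \mathrm{wt}(\alpha)\le m}\varepsilon^{\mathrm{wt}(\alpha)}\,\hat Z\Big(\sum_j\alpha_jf_j\Big),\qquad\text{where}\quad\mathrm{wt}(\alpha)=\Big|\sum_j\alpha_jc_j\Big|.$$
In the truncated regime the pattern determines $\mathrm{wt}$. In the noiseless regime the expression does not depend on $\mathrm{wt}$. So the right side defines a matrix $H^{(i)}$ that depends only on $\pi$ and $f_1,\dots,f_i$.

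*Defining the list.* For real $z$, let $R_i(z)=(zI-H^{(i)})^{-1}$ if $z\ge\lambda_{\max}(H^{(i)})+1/K$, and let $R_i(z)=0$ otherwise. In both cases $\|R_i(z)\|\le K$. Define
$$P_0(z)=I,\qquad P_{i+1}(z)=P_i(z)\,R_i(z)\,\hat Z(f_{i+1}).$$
Let $\sigma=K^{-2r-1}/(2r)$, and let $\mathcal G$ be the set of integer multiples of $\sigma$ in $[-K,K+\sigma]$. Then $|\mathcal G|\le6rK^{2r+2}\le K^{5r}$.

We put $(\pi,f_1,\dots,f_r)$ in $\mathcal L_t$ if $\|P_r(z)\|_p\ge K^{-r}/2$ for some $z\in\mathcal G$.

*Bounding its size.* Fix $\pi$ and $z$, and choose $f_1,\dots,f_r$ independently and uniformly. The matrix $P_i(z)R_i(z)$ does not depend on $f_{i+1}$. Lemma 2.4, applied to $F_x=P_i(z)R_i(z)Z_x^t$, therefore gives
$$\mathbb E_{f_{i+1}}\|P_{i+1}(z)\|_p^p\le K^{-20p}K^p\,\|P_i(z)\|_p^p.$$
Since $\|P_0(z)\|_p^p=2^q$, we have $\mathbb E\|P_r(z)\|_p^p\le2^qK^{-19pr}$. This is the only place where the memory size enters the argument.

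By Markov's inequality, the fraction of tuples with $\|P_r(z)\|_p\ge K^{-r}/2$ is at most
$$2^qK^{-19pr}(2K^r)^p\le2^qK^{-17pr}.$$
Summing over at most $K^r$ patterns and $K^{5r}$ values of $z$ gives the bound on $|\mathcal L_t|$.

*Finding the frame.* Suppose that step $t$ fails. Let $\lambda=\lambda_t(C_t^+)$, and let $v$ be a corresponding unit eigenvector of $H_t(C_t^+)$.

Every subcode $D\subseteq C_t^+$ of dimension less than $r$ satisfies $\lambda>\lambda_t(D)+1/K$. Also,
$$(\lambda I-H_t(D))v=(H_t(C_t^+)-H_t(D))v.$$
It follows that
$$v=\sum_{c\in C_t^+\setminus D\text{ short}}\varepsilon^{|c|}\,(\lambda I-H_t(D))^{-1}\hat Z(s(c))\,v.\tag{5}$$

We choose independent short words $c_1,\dots,c_r\in C_t^+$ inductively so that $\|P_i(\lambda)v\|\ge K^{-i}$. This holds for $i=0$. Given $c_1,\dots,c_i$ with $i<r$, apply $P_i(\lambda)$ to (5) with $D=D_i$. The inverse in (5) is then $R_i(\lambda)$. The sum has at most $K$ terms and $\varepsilon\le1$, so some short $c\in C_t^+\setminus D_i$ satisfies
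$$\|P_i(\lambda)R_i(\lambda)\hat Z(s(c))v\|\ge K^{-i-1}.$$
Take $c_{i+1}=c$. After $r$ steps we have a frame with $\|P_r(\lambda)\|\ge K^{-r}$.

Finally, choose $z\in\mathcal G$ with $\lambda\le z\le\lambda+\sigma$. For this frame each $R_i(z)$ is a true inverse, and $\|R_i(z)-R_i(\lambda)\|\le\sigma K^2$. Replacing the $r$ inverses one at a time gives
$$\|P_r(z)-P_r(\lambda)\|\le r\sigma K^{r+1}=K^{-r}/2.$$
Thus $\|P_r(z)\|_p\ge\|P_r(z)\|\ge K^{-r}/2$, and the description of the frame is in $\mathcal L_t$. ∎

**Part (iii): Adaptive selection rarely hits a given description.**

A frame can involve $rm$ samples. A union bound over all their arrival times would cost $T^{rm}$, which is too much. We pay for only $r$ arrival times, and use the small dimension of the codes to limit the remaining choices.

**Lemma 3.4.** *Fix $t$ and a description $(\pi,f_1,\dots,f_r)$. The probability that $C_t^+$ contains a frame with this description is at most $(K^3/|\mathsf S|)^r$.*

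*Proof.* We begin with the noiseless regime. The span of such a frame has a basis whose last 1's occur at distinct times $t_1<\dots<t_r$. By (3), each of these times satisfies
$$s_{t_k}\in\mathrm{span}(f_1,\dots,f_r)+s(C_{t_k-1}).$$
The set on the right has at most $4^r=W^2$ elements and is determined before $s_{t_k}$ is drawn. For fixed times, all $r$ events therefore hold with probability at most $(W^2/|\mathsf S|)^r$. There are at most $T^r$ choices of times, and $TW^2\le K^3$.

Now consider the truncated regime, and let $g_1,\dots,g_r$ be the rows of $\pi$. By row reduction, fix columns $\ell_1<\dots<\ell_r$ and coefficients $\alpha_{kj}\in\mathbb F_2$ such that $\sum_j\alpha_{kj}g_j$ has its last 1 in column $\ell_k$. Let $\omega_{jk}$ be the number of 1's of $g_j$ before column $\ell_k$, and set $\omega_{j0}=0$.

Fix times $t_1<\dots<t_r\le t$, and set $y_j^0=0$ for all $j$. A *$k$-chain* is a choice of words $y_j^i\in C_{t_i-1}$, for $i\in[k]$ and $j\in[r]$, such that for every $i\in[k]$,
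$$|y_j^i+y_j^{i-1}|=\omega_{ji}-\omega_{j,i-1}\quad\text{for all }j,\tag{6}$$
and
$$s_{t_i}=\sum_j\alpha_{ij}\big(f_j+s(y_j^i)\big).\tag{7}$$

Any frame $(c_1,\dots,c_r)$ in $C_t^+$ with the given description yields an $r$-chain for some choice of times. To see this, let $t_i$ be the coordinate that becomes column $\ell_i$ of the pattern, and set $y_j^i=(c_j)_{<t_i}$. These words lie in $C_{t_i-1}$ by (3), and they satisfy (6) by the definition of $\omega_{ji}$. The word $\sum_j\alpha_{ij}c_j$ has its last 1 at $t_i$, so
$$\sum_j\alpha_{ij}c_j=u_{t_i}+\sum_j\alpha_{ij}y_j^i.$$
Applying the linear map $s$ gives (7).

For fixed times, let $X_k$ be the number of $k$-chains, with $X_0=1$. Condition on all samples before time $t_k$. This determines $C_{t_k-1}$ and all the $(k-1)$-chains. By Proposition 2.1(a), each $(k-1)$-chain has at most
$$\prod_j(r+1)^{\omega_{jk}-\omega_{j,k-1}}$$
extensions satisfying (6). For each extension the right side of (7) is already determined, so (7) holds with probability $1/|\mathsf S|$.

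Multiplying over $k$ and using $\omega_{jr}\le m$, we obtain
$$\mathbb E X_r\le\frac{(r+1)^{rm}}{|\mathsf S|^r}\le\Big(\frac W{|\mathsf S|}\Big)^r.$$
Summing over at most $T^r$ choices of times completes the proof. ∎

We now combine the three parts.

*Proof of Theorem 3.1.* By assumption $2^q\le K^{10pr}$, and $p\ge2$. By Lemmas 3.3 and 3.4, each step fails with probability at most
$$2^qK^{9r-17pr}\le K^{9r-7pr}\le K^{-5}.$$
We always have $\lambda_t(C_t^+)-\lambda_t(C_t)\le2K$. Lemma 3.2 therefore gives
$$\mathbb E\,\lambda_{t-1}(C_{t-1})\le\mathbb E\,\lambda_t(C_t)+\eta+K^{-1}+2K^{-4}+2K^{-8}.$$

At the start, $L_{C_0}=1$, so the success is at most $\lambda_0(C_0)$ by Proposition 2.3(a). At the end, $\mu(x)L_{C_T}(x)\le K^{-19}$ for every $x$, so Proposition 2.3(c) gives $\lambda_T(C_T)\le K^{-18}$.

Sum over $t$. Since $2K^{-4}+2K^{-8}+K^{-18}\le K^{-1}$, the success is at most $T(\eta+2/K)$. ∎

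## 4 Memory-sample tradeoffs for quantum learning

### 4.1 Tradeoffs for all flat distributions

*Proof of Theorem 1.6.* For (a), a learner can add label noise as part of its channels, and doing so leaves a uniform stream uniform. So it suffices to treat $\varepsilon=1$. Use the noiseless regime with $r=\lfloor h/20\rfloor\ge h/40$. Then $W\le K$ and $q\le ph^2/80\le rph/2$. Theorem 3.1 bounds the success by $2T/K$.

For (b), the assumption $\gamma\le2^\Delta$ implies
$$1/K\le\gamma^{-h/(160\Delta)}.\tag{8}$$
Put $\xi=4\gamma\varepsilon^2$. If $\xi>1$, then $q\le ph^2/(160\Delta)\le ph^2/80$, and the claim follows from (a) and (8).

Suppose that $\xi\le1$. Use the truncated regime with
$$m=\Big\lfloor\frac h{40\Delta}\Big\rfloor\ge\frac h{80\Delta},\qquad r=\lceil m/\xi\rceil.$$
Since $r\le2m/\xi$, we have $2rm\le m^2/\varepsilon^2\le2^{2\Delta}$. Hence $W\le2^{2\Delta m}\le K$. Also,
$$\frac{rph}2\ge\frac{mph}{8\gamma\varepsilon^2}\ge\frac{ph^2}{640\,\gamma\varepsilon^2\Delta}\ge q.$$
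So Theorem 3.1 applies.

By Proposition 2.1(b), $M\xi^m\le(1+\xi)^{r-1}\le e^m$. Therefore
$$\eta^2=\varepsilon^{2m}M\le\Big(\frac e{4\gamma}\Big)^m\le\gamma^{-m}.$$
Thus $\eta\le\gamma^{-h/(160\Delta)}$. Together with (8), this gives the claimed bound. ∎

### 4.2 Tradeoffs for noisy parities

*Proof of Theorem 1.2.* Two independent uniform vectors are equal with probability $2^{-n}$. So the uniform distribution is $(2,n/2)$-flat. The hypotheses force $n\ge120$, and Theorem 1.6(b) applies with $\Delta=\log(n/\varepsilon)$. ∎

*Proof of Corollary 1.3.* First suppose that $\Delta=\log(n/\varepsilon)\le n/80$. For (a), take $\gamma=2$ in Theorem 1.2.

For (b), take $\gamma=(n/\varepsilon)^{\delta/2}$. For large $n$ we have $\gamma\ge1280\Delta$, so the theorem allows at least $(n/\varepsilon)^{2-\delta}$ qubits. It bounds the success by $3T2^{-\delta n/640}$.

Now suppose that $\Delta>n/80$, so that $\varepsilon<n2^{-n/80}$. For every $x$, the stream is within statistical distance $T\varepsilon$ of uniform. Constant success then requires $2^{\Omega(n)}$ samples regardless of memory. ∎

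### 4.3 Tradeoffs for sparse parities, juntas, decision trees, and DNFs

*Proof of Theorem 1.5.* The function $\hat\mu$ has Fourier degree $w$, and
$$\mathbb E_a\hat\mu(a)^2=\binom nw^{-1}\le(w/n)^w.$$
Let $p$ be the largest even integer with $p-1\le n/(\beta w)$. Then $p\ge2$ and $p\ge n/(2\beta w)$. By Proposition 2.5,
$$\big(\mathbb E_a\hat\mu(a)^p\big)^{1/p}\le\Big(\frac{(p-1)w}n\Big)^{w/2}\le\beta^{-w/2}.$$
By (1), $\mu$ is $(p,h)$-flat for $h=(w/2)\log\beta$, and $ph^2\ge nw\log^2\beta/(8\beta)$.

Part (a) now follows from Theorem 1.6(a). The hypotheses of part (b) force $w\ge120$, and that part follows from Theorem 1.6(b) with $\beta=2$. ∎

*Proof of Corollary 1.7.* A parity of weight $w=\lfloor\log n\rfloor$ belongs to all three classes. Given a learner, use one additional sample to test its hypothesis, and accept if the predicted label is correct. The measurement and the comparison form a single channel, so no additional memory is needed.

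This test accepts the real stream with probability at least $2/3$ and the uniform stream with probability $1/2$. Apply Theorem 1.5(a) with $\beta=w^{0.01}$. For large $n$ the memory hypothesis holds, so
$$T+1\ge\beta^{w/40}/12=n^{\Omega(\log\log n)}.\qquad∎$$

### 4.4 Tradeoffs for low-degree equations

The classical results of [KRT17, GRT18] use the fact that few linear tests are biased on the secret. The same kind of hypothesis suffices for quantum memory.

**Corollary 4.1.** *Let $240\le\ell\le k$, and suppose that $\Pr_a[|\hat\mu(a)|>2^{-\ell}]\le2^{-k}$. Every learner with $T$ samples and at most $k\ell/1280$ qubits has success at most $2T\cdot2^{-\ell/80}$.*

*Proof.* Let $p=2\lfloor k/\ell\rfloor$, so that $k/\ell\le p\le2k/\ell$. Then
$$\mathbb E_a\hat\mu(a)^p\le2^{-\ell p}+2^{-k}\le2\cdot2^{-\ell p/2}\le2^{-\ell p/4}.$$
Thus $\mu$ is $(p,\ell/4)$-flat, and Theorem 1.6(a) applies. ∎

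As an example, suppose that the secret is a uniform point $y\in\mathbb F_2^v$. Each sample is a uniformly random multilinear polynomial of degree at most $d\le0.99v$, together with its value at $y$. This is parity learning with $n=\sum_{i\le d}\binom vi$, where $x$ lists the values of the monomials at $y$. The number $\hat\mu(a)$ is the bias of the polynomial with coefficient vector $a$.

Ben-Eliezer, Hod, and Lovett [BHL12] proved that there are absolute constants $c_1,c_2>0$ such that this bias exceeds $2^{-c_1v/d}$ in absolute value with probability at most $2^{-c_2n}$. Apply Corollary 4.1 with $k=c_2n$ and $\ell=\min(c_1,c_2)\,v/d$. When $v/d$ is large, a quantum learner needs $\Omega(nv/d)$ qubits or $2^{\Omega(v/d)}$ samples. This also matches the classical bound in [GRT18].

## 5 Discussion

We have shown that the memory needed to learn noisy parities from few samples is the same for quantum and classical learners, up to a factor of $\log(n/\varepsilon)$. For sparse parities and low-degree equations, the tradeoffs of [GRT18] hold for quantum memory with only the constants changed.

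The most immediate open question is whether the logarithm in Corollary 1.3(a) can be removed. It comes from the condition $(2rm)^m\le K$, which lets us treat short words and their patterns one at a time. A learner that stores $\Theta(n/\varepsilon^2)$ samples has a likelihood whose relevant degree is $\Theta(n)$, and there are then too many words for this. Removing the logarithm seems to require using cancellation among them.

We also rely on the vector $a$ being uniform. It makes any sum containing a fresh sample uniform, and it makes the coefficients in the proof of Lemma 2.4 nonnegative. Our argument therefore does not give the bounds of [GRT18, BOY18] for learning from sparse equations or for learning low-degree polynomials from their evaluations. It would be interesting to prove those bounds for quantum memory as well.

## 6 Acknowledgements

### 6.1 Discussion of LLM use

This paper, including its proofs, was produced by a language model. The proofs have not been refereed or formally verified. The sources of borrowed ideas are given in the introduction.

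## A Proof of Lemma 2.4

Since $p$ is even, $\|A\|_p^p=\mathrm{Tr}[(AA^\dagger)^{p/2}]$. Taking $A=\mathbb E_x\chi_f(x)F_x$ and expanding gives
$$\mathbb E_f\big\|\mathbb E_x\chi_f(x)F_x\big\|_p^p=\mathbb E_{x_1,\dots,x_p}\Big[\Big(\mathbb E_f\prod_{i=1}^p\chi_f(x_i)\Big)\,\mathrm{Tr}\big[F_{x_1}F_{x_2}^\dagger\cdots F_{x_{p-1}}F_{x_p}^\dagger\big]\Big].$$
For $f=(a,b)$, the label $b$ occurs an even number of times in the product and cancels. So the inner expectation is 1 if $x_1+\dots+x_p=0$, and it is 0 otherwise.

By Hölder's inequality for Schatten norms, the trace has absolute value at most $\prod_i\|F_{x_i}\|_p$. The right side is therefore at most
$$\Pr[x_1+\dots+x_p=0]\cdot\max_x\|F_x\|_p^p\le2^{-ph}\max_x\|F_x\|_p^p.\qquad∎$$
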